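\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A simpler lower bound technique for monotone switching networks for directed connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of Potechin's lower bound on the size of sound monotone switching networks which accept every permutation of a directed acyclic graph with few short paths. The new idea is to average over the density of a random cut. An integration by parts then supplies the cancellation which the original proof had to build into its invariant functions. The hypotheses are unchanged and the bound is somewhat stronger.
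\end{abstract}

\section{Introduction}\label{intro}

Whether $L = NL$ comes down to whether logarithmic space is enough to decide if a directed graph has a path from $s$ to $t$. Savitch \cite{savitch} showed that $O(\log^2 n)$ space is enough, and Reingold \cite{reingold} showed that $O(\log n)$ space is enough for undirected graphs. No superlogarithmic lower bound is known in general, but much more can be said about monotone computation. Potechin \cite{paths} proved that monotone switching networks for directed connectivity need size $n^{\Omega(\log n)}$. His method was carried over to generation and clique by Chan and Potechin \cite{chan}, and to the average case by Filmus, Pitassi, Robere, and Cook \cite{average}.

The hard inputs in \cite{paths} are single paths surrounded by isolated vertices. In a second paper \cite{improved}, Potechin removed the need for isolated vertices. His main theorem applies to any acyclic graph in which $t$ is far from $s$ and no vertex is joined by short paths to too many others. Its proof is long, and we are not aware of a different one. In this paper, we prove the theorem in a few pages, using no earlier result on switching networks or pebbling. The upper bounds of \cite{improved} are a separate result which we do not revisit.

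\subsection{Definitions}\label{definitions}
We begin with the model, which is taken from \cite{paths,improved}. Input graphs are directed graphs on a vertex set $V(G)$ with distinguished vertices $s,t$. We write $U = V(G) \setminus \{s,t\}$ and $n = |U|$.

\begin{definition}
A monotone switching network is an undirected multi-graph $G'$ with distinguished vertices $s',t'$, each edge of which carries a label $v \to w$ for distinct $v,w \in V(G)$.
\begin{enumerate}
\item $G'$ accepts an input graph $G$ if some path from $s'$ to $t'$ has all of its labels in $E(G)$.
\item $G'$ is sound if every input graph it accepts has a path from $s$ to $t$.
\item The size of $G'$ is $|V(G') \setminus \{s',t'\}|$.
\end{enumerate}
\end{definition}

\begin{definition}
For a permutation $\sigma$ of $U$, extended to fix $s$ and $t$, let $\sigma(G)$ be the graph with an edge $\sigma(e) = \sigma(v) \to \sigma(w)$ for each edge $e = v \to w$ of $G$. If $G$ has a path from $s$ to $t$, let $m(G)$ be the least size of a sound monotone switching network which accepts $\sigma(G)$ for every $\sigma$.
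\end{definition}

We study networks through real-valued functions on cuts, and linear functionals on these functions.

\begin{definition}
A cut is a point $x$ of $\mathcal{C} = \{0,1\}^U$, with the convention that $x_s = 1$ and $x_t = 0$.
\begin{enumerate}
\item An edge $v \to w$ crosses $x$ if $x_v(1-x_w) = 1$.
\item A linear functional $\Lambda$ is $e$-invariant if $\Lambda(f) = 0$ for every $f : \mathcal{C} \to \mathbb{R}$ supported on the cuts which $e$ crosses.
\item The cut $\sigma x$ is given by $(\sigma x)_{\sigma(v)} = x_v$, and the function $f^\sigma$ is given by $f^\sigma(x) = f(\sigma x)$.
\end{enumerate}
\end{definition}

We use the unnormalized $p$-biased Fourier basis, treating $p$ as a variable.

\begin{definition}
Let $q = 1-p$. For $V \subseteq U$, let $x_V = \prod_{v \in V} x_v$ and $y_V = \prod_{v \in V}(x_v - p)$. For $f : \mathcal{C} \to \mathbb{R}$, define the polynomials $f_V = f_V(p)$ by $f = \sum_{V \subseteq U} f_V(p)\, y_V$.
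\end{definition}

\begin{proposition}\label{fourier}
For every $f : \mathcal{C} \to [-1,1]$,
\begin{enumerate}
\item $\sum_{|A| = k} f_A(p)^2 \leq (pq)^{-k}$ for all $k$ and all $0 < p < 1$.
\item $\sum_{V \supseteq A,\ |V| = |A|+\ell} f_V = f_A^{(\ell)}/\ell!$ for all $A$ and $\ell$, where $f_A^{(\ell)}$ is the $\ell$th derivative in $p$.
\item $(f^\sigma)_V = f_{\sigma(V)}$ for all $\sigma$ and $V$.
\end{enumerate}
\end{proposition}
\begin{proof}
If the $x_v$ are independent with mean $p$, the $y_V$ are orthogonal and $E[y_V^2] = (pq)^{|V|}$. Thus statement 1 follows from $E[f^2] \leq 1$. Writing $x_v - p = (x_v - p - \xi) + \xi$ shows that $f_A(p+\xi) = \sum_{V \supseteq A} f_V(p)\xi^{|V \setminus A|}$, and comparing coefficients of $\xi^\ell$ gives statement 2. Statement 3 holds because $y_{\sigma(V)}(\sigma x) = y_V(x)$.
\end{proof}

\subsection{Notation and conventions}
Primes mark objects belonging to the switching network. Sets which index a sum are subsets of $U$, and a $z$-set is a subset of $U$ of size $z$. We abbreviate $V \setminus \{v\}$ to $V - v$. The expectation $E_\sigma$ is over a uniformly random permutation of $U$.

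\subsection{Technical comparison with previous work}
The theorem we reprove is the following.

\begin{theorem}[Potechin \cite{improved}]\label{original}
Let $z,m$ be positive integers with $m \leq \frac{n}{2000z^4}$, and let $G$ be an acyclic input graph with a path from $s$ to $t$. Call two distinct vertices near each other if $G$ has a path of length at most $2^{z-2}$ from one of them to the other. Suppose that
\begin{enumerate}
\item Every path from $s$ to $t$ has length greater than $2^{z-1}$.
\item Every vertex of $G$ is near at most $m$ vertices.
\end{enumerate}
Then
$$m(G) \geq \frac{(9mn)^{\frac14}}{20|E(G)|(z+1)\sqrt{2^z z!}}\left(\frac{n}{9m}\right)^{\frac z4}.$$
\end{theorem}

We deduce it from the following bound, which is larger for all values of the parameters and has $\sqrt{|E(G)|}$ in place of $|E(G)|$.

\begin{theorem}\label{main}
Under the hypotheses of Theorem \ref{original},
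$$m(G) \geq \frac{1}{(z+1)4^z((z-1)!)^{\frac14}}\sqrt{\frac{n}{3z|E(G)|}}\left(\frac{n}{2m}\right)^{\frac{z-1}{4}}.$$
\end{theorem}

Both proofs follow the same plan. We build one base functional out of the Fourier levels below $z$, and for each edge $e$ we make it $e$-invariant by adding a correction on level $z$. The base functional changes value along any accepting path in $G'$, and invariance forces the corrections to account for this change. If a randomly permuted correction is small on every bounded function $f$, then $G'$ needs many vertices.

The difficulty is that a random permutation does not by itself produce cancellation. At $p = \frac12$, the sum of $f_V$ over the $z$-sets $V$ containing a given set $A$ can have order $n^{(z-|A|)/2}$. The remedy in \cite{improved} is to make the corresponding sums of the corrections small. This requires a system of equations on these sums, a check that the system is consistent, eigenvalue bounds for inclusion matrices, and norm estimates at every stage. That work occupies most of Sections 2.3--2.7 and the appendix of \cite{improved}.

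We make the sums for $f$ small instead. By statement 2 of Proposition \ref{fourier} they are derivatives in $p$. Once we average over $p$ and integrate by parts, they are bounded independently of $n$ (Lemma \ref{smoothing}). The corrections then need no cancellation at all, so we set every coefficient which is not forced to $0$. All we have to know is that the resulting coefficients are bounded and that most of them vanish. Each of these facts is a short induction.

Several ingredients are not ours. Lemma \ref{network} is a form of the discrepancy argument of \cite{paths,improved}. From \cite{improved} we also take the inclusion-exclusion step in Theorem \ref{average} (Section 2.1 there), the doubling distance thresholds and the argument that the order of removals is irrelevant in Lemma \ref{base} (Section 2.4), and the case $p = \frac12$ of the extension formula (Section 2.6). The map $\lambda$ in Lemma \ref{base} is a Nullstellensatz design; see de Rezende et al.\ \cite{lifting} for the link between designs and reversible pebbling. Statement 2 of Proposition \ref{fourier} is a higher order form of the Margulis--Russo formula \cite[Section 8.4]{odonnell}, and integrating such coefficients over $p$ goes back to Owen's formula for the Shapley value \cite{owen}.

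\section{Lower bounds}\label{lowerbounds}
Throughout this section $G$, $z$, and $m$ are as in Theorem \ref{original}. In subsections \ref{permutations} and \ref{fromaverages} we bound permutation averages and turn such bounds into lower bounds on $m(G)$. In subsections \ref{constructing} and \ref{extending} we construct our functionals, and in subsection \ref{together} we combine the pieces.

\subsection{Bounding permutation averages}\label{permutations}

\begin{definition}
For real polynomials $c,h$ in $p$, define $\ip{c}{h} = \int_0^1 (pq)^z c(p)h(p)\,dp$. We say that $c$ is tame if $|c(\zeta)| \leq \left(\frac54(|\zeta| + |1-\zeta|)\right)^z$ for every complex number $\zeta$.
\end{definition}

The next theorem says that a functional with tame coefficients has a small permutation average as soon as its support is sparse.

\begin{theorem}\label{average}
Let $\mathcal{S}$ be a family of $z$-sets and let $\Delta(f) = \sum_{V \in \mathcal{S}}\ip{c_V}{f_V}$, where each $c_V$ is tame. Among the ordered pairs $(V,W)$ of $z$-sets with $|V \setminus W| = b$, let $\pi_b$ be the fraction for which $V,W \in \mathcal{S}$. Then for every $f : \mathcal{C} \to [-1,1]$,
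$$E_\sigma[\Delta(f^\sigma)^2] \leq \sum_{b=0}^{z}(z+36)^b\,\pi_b.$$
\end{theorem}

Fix $f$ and write $S_A(c) = \sum_{V \supseteq A,\ |V| = z}\ip{c}{f_V}$. The following lemma is the key step.

\begin{lemma}\label{smoothing}
If $c$ is tame and $0 \leq k \leq z$ then $\sum_{|A| = k} S_A(c)^2 \leq 36^{z-k}$.
\end{lemma}
\begin{proof}
Let $\ell = z-k$ and $\phi = (pq)^z c$. Since $\phi$ vanishes to order at least $z$ at $0$ and at $1$, we can integrate by parts $\ell$ times without boundary terms. By statement 2 of Proposition \ref{fourier},
$$S_A(c) = \int_0^1 \phi\,\frac{f_A^{(\ell)}}{\ell!}\,dp = (-1)^\ell\int_0^1 \frac{\phi^{(\ell)}}{\ell!}\,f_A\,dp.$$
Fix $p \in (0,1)$. On the circle $|\zeta - p| = \frac{pq}{3}$ we have $|\zeta| \leq p(1+\frac q3)$ and $|1-\zeta| \leq q(1+\frac p3)$. These two bounds have product at most $(\frac76)^2pq$ and sum at most $\frac76$, so $|\phi(\zeta)| \leq \left(\frac54(\frac76)^3pq\right)^z \leq (2pq)^z$. Cauchy's estimate now gives $|\phi^{(\ell)}(p)|/\ell! \leq 2^z3^\ell(pq)^k$. By the triangle inequality in $\ell_2$ and statement 1 of Proposition \ref{fourier},
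\[\Big(\sum_{|A| = k} S_A(c)^2\Big)^{\frac12} \leq \int_0^1 2^z3^\ell(pq)^{k}(pq)^{-\frac k2}\,dp \leq 2^{z-k}3^\ell = 6^\ell. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{average}]
Fix $V,W \in \mathcal{S}$ with $|V \setminus W| = b$ and let $i = z-b$. Summing over pairs of $z$-sets $X,Y$, we have
$$\sum_{|X \cap Y| = i}\ip{c_V}{f_X}\ip{c_W}{f_Y} = \sum_{k=i}^{z}(-1)^{k-i}\binom{k}{i}\sum_{|A| = k}S_A(c_V)S_A(c_W).$$
Indeed, a pair with $|X \cap Y| = j$ appears on the right with coefficient $\sum_k (-1)^{k-i}\binom ki\binom jk$, which is $1$ if $j = i$ and $0$ otherwise. By Cauchy--Schwarz and Lemma \ref{smoothing}, the right hand side is at most $\sum_{k=i}^z z^{k-i}36^{z-k} \leq (z+36)^b$.

Let $M_b$ be the number of pairs $(X,Y)$ with $|X \cap Y| = i$. The pair $(\sigma(V),\sigma(W))$ is uniformly distributed among them, so
$$E_\sigma\left[\ip{c_V}{f_{\sigma(V)}}\ip{c_W}{f_{\sigma(W)}}\right] \leq \frac{(z+36)^b}{M_b}.$$
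By statement 3 of Proposition \ref{fourier}, $E_\sigma[\Delta(f^\sigma)^2]$ is the sum of these expectations over all $V,W \in \mathcal{S}$. For each $b$ there are $\pi_bM_b$ terms, which gives the theorem.
\end{proof}

\subsection{From permutation averages to network size}\label{fromaverages}

\begin{lemma}\label{network}
Let $\Lambda$ and $\{\Delta_e : e \in E(G)\}$ be linear functionals and let $\delta > 0$. Suppose that for every $e \in E(G)$,
\begin{enumerate}
\item $\Lambda + \Delta_e$ is $e$-invariant and $\Delta_e(1) = 0$.
\item $E_\sigma[\Delta_e(f^\sigma)^2] \leq \delta$ for every $f : \mathcal{C} \to [-1,1]$.
\end{enumerate}
Then $m(G) \geq \Lambda(1)/\sqrt{|E(G)|\delta}$.
\end{lemma}
\begin{proof}
Let $G'$ be a sound monotone switching network which accepts every $\sigma(G)$. View each vertex $v'$ as a function on cuts, with $v'(x) = -1$ if $v'$ can be reached from $s'$ along edges whose labels do not cross $x$, and $v'(x) = 1$ otherwise. Then $s' = -1$. The edges which do not cross $x$ form a graph with no path from $s$ to $t$, so $t' = 1$ by soundness. Also, the two ends of an edge of $G'$ agree on every cut which its label does not cross.

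Given $\sigma$, take a simple path $s' = v'_0, \ldots, v'_r = t'$ with labels $\sigma(e_1),\ldots,\sigma(e_r)$, where each $e_j \in E(G)$, and let $h_j = (v'_j)^\sigma$. Since $e_j$ crosses $x$ exactly when $\sigma(e_j)$ crosses $\sigma x$, the difference $h_j - h_{j-1}$ is supported on the cuts which $e_j$ crosses. By condition 1,
\begin{align*}
2\Lambda(1) &= \sum_{j=1}^r \Lambda(h_j - h_{j-1}) = -\sum_{j=1}^r \Delta_{e_j}(h_j - h_{j-1}) \\
&= \sum_{j=1}^{r-1}(\Delta_{e_{j+1}} - \Delta_{e_j})(h_j) \leq 2\sum_{v' \neq s',t'}\Big(\sum_{e \in E(G)}\Delta_e((v')^\sigma)^2\Big)^{\frac12}.
\end{align*}
By condition 2 and concavity, each square root has expectation at most $\sqrt{|E(G)|\delta}$. Averaging over $\sigma$ completes the proof.
\end{proof}

\subsection{Constructing a base functional}\label{constructing}
We first express invariance in terms of coefficients. Let $V \subseteq U$, and let $v \in V \cup \{s\}$ and $w \in V \cup \{t\}$ be distinct, with $(v,w) \neq (s,t)$. For a vertex $u \in U$ we have $x_u = y_{\{u\}} + p$ and $1 - x_u = q - y_{\{u\}}$. Expanding, we see that a linear map which sends each $y_A$ to $c_A$ vanishes on $y_{V-v-w}\,x_v(1-x_w)$ if and only if
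\begin{equation}\label{rule}
c_V = \begin{cases}
q\,c_{V-w} & \text{if } v = s,\\
-p\,c_{V-v} & \text{if } w = t,\\
q\,c_{V-w} - p\,c_{V-v} + pq\,c_{V-v-w} & \text{otherwise.}
\end{cases}
\end{equation}

\begin{definition}
Let $|V| < z$. A short pair of $V$ is a pair $(v,w)$ of distinct vertices $v \in V \cup \{s\}$ and $w \in V \cup \{t\}$ such that $G$ has a path from $v$ to $w$ of length at most $2^{z-1-|V|}$. In this case we say that $w$ is removable from $V$.
\end{definition}

By hypothesis 1 of Theorem \ref{original}, $(s,t)$ is never a short pair. Thus the empty set has no short pair, and the two vertices of any short pair are near each other.

\begin{lemma}\label{base}
There are polynomials $\{c_V(p) : |V| < z\}$ such that
\begin{enumerate}
\item $c_\emptyset = 1$, and $c_V = 0$ whenever $V$ is nonempty and has no short pair.
\item Equation \eqref{rule} holds for every short pair $(v,w)$ of $V$.
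\end{enumerate}
\end{lemma}
\begin{proof}
We define an $\mathbb{R}[p]$-linear map $\lambda$ by choosing $\lambda(x_V) \in \mathbb{R}[p]$ in increasing order of $|V| < z$, and we take $c_V = \lambda(y_V)$. Set $\lambda(1) = 1$. If $V$ is nonempty and has no short pair, choose $\lambda(x_V)$ so that $\lambda(y_V) = 0$. This is possible because $y_V - x_V$ involves only smaller monomials. Otherwise, take a removable vertex $w$ and set
\begin{equation}\label{remove}
\lambda(x_V) = \lambda(x_{V-w}) \text{ if } w \neq t, \qquad \lambda(x_V) = 0 \text{ if } w = t.
\end{equation}

We check by induction on $|V|$ that the choice of $w$ does not matter. Let $(v_1,w_1)$ and $(v_2,w_2)$ be short pairs of $V$ with $w_1 \notin \{w_2,t\}$. We claim that $w_2$ is removable from $V - w_1$. If $v_2 \neq w_1$ then $(v_2,w_2)$ is still short. If $v_2 = w_1$, joining the two paths leads from $v_1$ to $w_2$ in at most $2^{z-|V|}$ steps. Since $G$ is acyclic, $v_1 \neq w_2$, so $(v_1,w_2)$ is a short pair of $V - w_1$. This proves the claim. If $w_2 = t$, it shows that both choices give $0$. If $w_2 \neq t$, applying it in both orders shows that both choices give $\lambda(x_{V-w_1-w_2})$.

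Now let $(v,w)$ be a short pair of $V$. For every $B \subseteq V-v-w$, it is also a short pair of $B \cup (\{v,w\} \cap U)$, and \eqref{remove} for this set says that $\lambda(x_B\,x_v(1-x_w)) = 0$. Since $y_{V-v-w}$ is a linear combination of these $x_B$, equation \eqref{rule} follows.
\end{proof}

\begin{definition}
The base functional is $\Lambda(f) = \sum_{|V| < z}\ip{c_V}{f_V}$.
\end{definition}

\subsection{Extending the base functional}\label{extending}
An edge $e$ which enters $s$ or leaves $t$ crosses no cut, so for such an edge we take $\Delta_e = 0$. Fix any other edge $e = v \to w$ of $G$. It is not $s \to t$, so $\bar e = \{v,w\} \cap U$ is nonempty. Let $a = v$ if $v \neq s$, and let $a = w$ otherwise.

\begin{definition}
Extend the coefficients $c_V$ to all $V \subseteq U$, in a way which depends on $e$, as follows.
\begin{enumerate}
\item If $|V| = z$ and $\bar e \subseteq V$, define $c_V$ by equation \eqref{rule} for $(v,w)$.
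\item If $|V| = z$, $v \in V$, and $w \in U \setminus V$, let $c_V = -p\,c_{V-v}$.
\item For every other $V$ with $|V| \geq z$, let $c_V = 0$.
\end{enumerate}
Let $\mathcal{S}_e$ be the family of $z$-sets $V$ with $c_V \neq 0$, and let $\Delta_e(f) = \sum_{V \in \mathcal{S}_e}\ip{c_V}{f_V}$.
\end{definition}

Note that $\Delta_e(1) = 0$ and that every set in $\mathcal{S}_e$ contains $a$.

\begin{lemma}\label{extension}\
\begin{enumerate}
\item $\Lambda + \Delta_e$ is $e$-invariant.
\item If $V \in \mathcal{S}_e$ then $c_V$ is tame.
\item If $V \in \mathcal{S}_e$ then every vertex of $V - a$ is near some vertex of $V \cup \{s,t\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For statement 1, we first check \eqref{rule} for $(v,w)$ and every $V \supseteq \bar e$. If $|V| < z$ then $(v,w)$ is a short pair, and if $|V| = z$ the equation holds by definition. If $|V| = z+1$ and $v,w \in U$, it reads $0 = q(-p\,c_{V-v-w}) - 0 + pq\,c_{V-v-w}$. In all remaining cases every term is $0$. Now a function $f$ supported on the cuts which $e$ crosses is $x_v(1-x_w)$ times a function of the other variables. For each $p$ it is therefore a linear combination of the functions $y_{V-v-w}\,x_v(1-x_w)$ with $V \supseteq \bar e$, so $\sum_V c_V(p)f_V(p) = 0$. Integrating gives $(\Lambda + \Delta_e)(f) = 0$.

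For statement 2, let $p$ be complex and put $\rho = \frac54(|p|+|q|)$. Then $|p| + |q| = \frac45\rho$ and $|pq| \leq \frac{4}{25}\rho^2$. Every nonzero $c_V$ with $V \neq \emptyset$ is given by one of the three expressions in \eqref{rule}. Since $\frac45 + \frac4{25} < 1$, induction gives $|c_V| \leq \rho^{|V|}$.

For statement 3, say that $u \in V$ is alone in $V$ if it is near no vertex of $V \cup \{s,t\}$. Suppose first that $|V| < z$ and $u$ is alone in $V$. Either $V$ has no short pair, or it has one which avoids $u$, in which case $u$ is alone in every set on the right hand side of \eqref{rule}. By induction, $c_V = 0$. Now suppose that $V \in \mathcal{S}_e$ and $u \in V - a$ is alone in $V$. Then $z \geq 2$, so the ends of $e$ are near each other. One of them is $a \in V$, so $u$ is not an end of $e$. Thus $u$ is alone in every set used to define $c_V$, and $c_V = 0$, a contradiction.
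\end{proof}

Statement 3 makes $\mathcal{S}_e$ sparse, because random vertices are rarely near each other. To quantify this, let $\eps = \frac{2m}{n} \leq \frac{1}{1000z^4}$.

\begin{lemma}\label{counting}
Let $\{s,t\} \subseteq R \subseteq V(G)$ and let $X$ be a uniformly random $j$-element subset of $V(G) \setminus R$, where $|R| + j \leq 2z+2$. The probability that every vertex of $X$ is near some vertex of $X \cup R$ is at most $P_j = \sqrt{j!\,\eps^j}$.
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j = 0$ being trivial. List $X$ in random order as $u_1,\ldots,u_j$. Whichever other $u_i$ have been revealed, each $u_l$ is uniform over at least $n - 2z \geq \frac{2n}{3}$ vertices, so it is near a given vertex with probability at most $\frac34\eps$. For the event to occur, $u_1$ must be near one of the at most $3z$ vertices of $R$, or near some $u_l$ with $l > 1$. In the first case, condition on $u_1$ and move it into $R$. In the second case, do the same with $u_1$ and $u_l$. By induction, the probability is at most
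$$3z \cdot \tfrac34\eps P_{j-1} + (j-1)\cdot\tfrac34\eps P_{j-2} \leq \left(\tfrac94z\sqrt{\eps} + \tfrac34\right)P_j \leq P_j,$$
where the second term is absent if $j = 1$.
\end{proof}

\subsection{Putting everything together}\label{together}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Theorem \ref{average} to $\mathcal{S}_e$. Let $d = z-1$, and let $(V,W)$ be a uniformly random pair of $z$-sets with $|V \setminus W| = b$. The set $V$ contains $a$ with probability $\frac zn$. Given that it does, $X = (V \cup W) - a$ is a uniformly random subset of $U - a$ of size $d+b$. By statement 3 of Lemma \ref{extension}, and Lemma \ref{counting} with $R = \{s,t,a\}$,
$$\pi_b \leq \frac zn P_{d+b} \leq \frac zn P_d\,(2z\eps)^{\frac b2}.$$
Let $\theta = (z+36)\sqrt{2z\eps} \leq (z+36)/\sqrt{500z^3}$. We have $\theta < 2$ if $z = 1$ and $\theta < \frac23$ if $z \geq 2$, so in both cases $\sum_{b=0}^z\theta^b \leq 3$. Hence for every $e \in E(G)$ and every $f : \mathcal{C} \to [-1,1]$,
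$$E_\sigma[\Delta_e(f^\sigma)^2] \leq \delta, \qquad \text{where } \delta = \frac{3z}{n}\sqrt{d!}\left(\frac{2m}{n}\right)^{\frac d2}.$$
On the other hand,
$$\Lambda(1) = \int_0^1(pq)^z\,dp \geq 2\int_0^{1/2}\left(\frac p2\right)^z dp = \frac{1}{(z+1)4^z}.$$
Substituting these into Lemma \ref{network} gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{original}]
Again let $d = z-1$. Dividing the bound of Theorem \ref{main} by the bound of Theorem \ref{original} and squaring, we obtain
$$\frac{400\,|E(G)|\,2^z z!}{3z\,16^z\sqrt{d!}}\left(\frac92\right)^{\frac d2} = \frac{50}{3}\cdot\frac{|E(G)|}{2^d}\cdot\sqrt{d!\left(\frac{9}{32}\right)^d}.$$
A path from $s$ to $t$ has more than $2^d$ edges, and $(\frac{32}{9})^d/d! \leq \exp(\frac{32}{9})$. Thus this quantity is at least $\frac{50}{3}\exp(-\frac{16}{9}) > 1$, as needed.
\end{proof}

\section{Conclusion}
We have recovered the lower bound of \cite{improved} for its full range of parameters by letting the density of the cut vary. The permutation average in Theorem \ref{average} depends only on the size and support of the coefficients, so the simplest invariants available are good enough. That theorem makes no reference to graphs, and it may be useful for other monotone problems whose hard inputs have no isolated vertices.

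Our argument does not improve the exponent $\frac{z-1}{4}$ of $\frac nm$. This exponent comes from the sets which split into pairs of vertices near each other, and we do not know whether it is optimal.

\begin{thebibliography}{9}

\bibitem{chan} S. M. Chan and A. Potechin. Tight bounds for monotone switching networks via Fourier analysis. Theory of Computing 10(15), p. 389--419, 2014.

\bibitem{average} Y. Filmus, T. Pitassi, R. Robere, and S. A. Cook. Average case lower bounds for monotone switching networks. FOCS 2013.

\bibitem{odonnell} R. O'Donnell. Analysis of Boolean Functions. Cambridge University Press, 2014.

\bibitem{owen} G. Owen. Multilinear extensions of games. Management Science 18(5), p. 64--79, 1972.

\bibitem{paths} A. Potechin. Bounds on monotone switching networks for directed connectivity. arXiv:0911.0664.

\bibitem{improved} A. Potechin. Improved upper and lower bound techniques for monotone switching networks for directed connectivity. arXiv:1302.3726.

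\bibitem{reingold} O. Reingold. Undirected ST-connectivity in log-space. STOC 2005.

\bibitem{lifting} S. F. de Rezende, O. Meir, J. Nordstr\"om, T. Pitassi, R. Robere, and M. Vinyals. Lifting with simple gadgets and applications to circuit and proof complexity. arXiv:2001.02144.

\bibitem{savitch} W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. J. Comput. System Sci. 4, p. 177--192, 1970.

\end{thebibliography}
\end{document}
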